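\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linktocpage]{hyperref}

\newcommand{\id}{\operatorname{id}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\rr}{\mathbb{R}}

\newtheorem{introthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Amalgams of geometric lattices and sticky matroids]{Amalgams of geometric lattices, sticky matroids \\ and tropical correspondences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that geometric lattices of rank $r$ have the amalgamation property if and only if $r \leqslant 4$, which settles a question of Hyttinen and Paolini. In every rank $r \geqslant 5$ we construct a countable matroid that has only principal modular cuts and is not sticky. This disproves, in its general form, the characterization of sticky matroids conjectured by Hochst\"attler and Wilhelmi. We also answer a question of Mineev: his graph functor from covering lattice maps to tropical correspondences has no extension to all weak lattice maps.
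\end{abstract}

\maketitle

\section{Introduction}

Two extensions of a matroid $N$ need not be restrictions of a common matroid, or \textit{amalgam}. If they always are, $N$ is called \textit{sticky}. Modular matroids are sticky, and Poljak and Turz\'ik conjectured the converse for finite matroids (\cite{PT}). Their obstruction to gluing is a disagreement about a point: one extension adds a common point to two flats of $N$, and the other builds a V\'amos configuration that forbids such a point. Bachem and Kern, Bonin, and Hochst\"attler and Wilhelmi successively generalized this obstruction (\cite{BK}, \cite{Bonin}, \cite{HW}).

Is it the only one? This has been asked in two forms. In the first, one forbids the extensions to add new intersections, so that they become embeddings of lattices of flats. Hyttinen and Paolini proved that geometric lattices of rank $3$ can be amalgamated along such embeddings and left all higher ranks open (\cite{HP}). Paolini then used their result to construct a universal homogeneous matroid of rank $3$ (\cite{Paolini}). We determine the answer in every rank.

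\begin{introthm}[\ref{th:lattices}]
Geometric lattices of rank $r$ have the amalgamation property if and only if $r \leqslant 4$. The same is true for finite geometric lattices of rank $r$.
\end{introthm}

In particular, there is a universal homogeneous geometric lattice of rank $4$, and there is none of higher rank (Corollary \ref{cor:fraisse}).

In the second form, the condition is placed on $N$. A matroid is called \textit{OTE} (only trivially extendable) if all its modular cuts are principal, so that no new intersection can be added to it. Hochst\"attler and Wilhelmi proved that sticky matroids are OTE and that OTE matroids of rank $4$ are sticky. They conjectured that the two properties are equivalent in every rank (\cite{HW}, Conjecture 4). They proposed this as a statement that could also hold for infinite matroids of finite rank, where they had shown the conjecture of Poljak and Turz\'ik to fail.

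\begin{introthm}[\ref{th:ote}]
For every $r \geqslant 5$ there is a countable simple connected OTE matroid of rank $r$ that is not sticky. It has two extensions of rank $r$, by four elements each, that have no amalgam.
\end{introthm}

We do not settle the conjecture of Poljak and Turz\'ik for finite matroids. By \cite{HW} it is equivalent to Kantor's conjecture (\cite{Kantor}), and also to the claim that finite OTE matroids are modular. A proof has been announced by Shin (\cite{Shin}), and nothing here depends on it. If that conjecture holds, the matroids in Theorem \ref{th:ote} have to be infinite.

Mineev brought tropical geometry into this subject by proving that the proper amalgam exists exactly when the tropical fibre product of Bergman fans is positive (\cite{Mineev}). Looking for a category that would explain the name ``fibre product'', he attached a tropical correspondence $\Gamma_f$ to every weak lattice map $f$. He proved that this is functorial on covering maps and asked whether it is functorial on all of them (\cite{Mineev}, Question 5.19). It is not, and redefining $\Gamma_f$ for non-covering maps cannot help.

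\begin{introthm}[\ref{th:nofunctor}]
No functor from weak lattice maps of simple matroids to tropical correspondences agrees with $f \mapsto \Gamma_f$ on covering maps.
\end{introthm}

Section \ref{sect:prelim} fixes the terminology and states the results that we quote. In Section \ref{sect:proper} we express the existence of the proper amalgam through the minima of a function on the flats of $N$ (Lemma \ref{lemma:criterion}). This gives a short proof of a generalization of the rank $4$ theorem of \cite{HW}. Sections \ref{sect:lattices}, \ref{sect:sticky} and \ref{sect:corr} contain the proofs of the three theorems above.

\section{Preliminaries} \label{sect:prelim}

\subsection{Matroid theory} Our reference is \cite{Oxley}. All matroids have finite rank, but their groundsets may be infinite. The rank of an infinite set is the largest rank of its finite subsets. The lattice of flats of $M$ is denoted by $\mathcal{F}(M)$. The \textit{corank} of a set $X$ is $\rk M - \rk X$. We write $X + a$ for $X \cup \{a\}$.

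Sets $X,Y$ form a \textit{modular pair} if $\rk X + \rk Y = \rk (X \cup Y) + \rk (X \cap Y)$. A flat of rank at most $1$ forms a modular pair with every flat. For a modular pair, submodularity gives $\rk(\cl X \cap \cl Y) \leqslant \rk (X \cap Y)$, and therefore
\begin{equation} \label{eq:modpair}
\cl X \cap \cl Y = \cl (X \cap Y).
\end{equation}
This holds with closures taken in any extension.

\begin{definition}
A \textit{modular cut} of $N$ is a non-empty upward closed set of flats that contains the intersection of each modular pair of its members. It is \textit{principal} if it has a least element. The matroid $N$ is \textit{OTE} if all its modular cuts are principal.
\end{definition}

Since the rank is finite, a modular cut is principal if and only if it is closed under intersections of pairs. By Crapo's theorem (\cite{Oxley}, Section 7.2), modular cuts correspond to rank-preserving extensions by one element $z$, the cut being the set of flats that span $z$.

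\begin{definition}
Let $M_1, M_2$ be matroids on $E_1, E_2$ with the same restriction $N$ to $T = E_1 \cap E_2$. An \textit{amalgam} is a matroid $M$ on $E_1 \cup E_2$ that restricts to $M_1$ and $M_2$. It is \textit{proper} if every flat $Y$ of $M$ has rank
$$\eta(Y) = \rk_{M_1}(Y \cap E_1) + \rk_{M_2}(Y \cap E_2) - \rk_N (Y \cap T).$$
\end{definition}

A \textit{geometric lattice} is the lattice of flats of a simple matroid. An \textit{embedding} of lattices is an injection that preserves joins and meets. Between geometric lattices of equal rank, an embedding sends maximal chains to maximal chains, so it preserves ranks. Such embeddings are therefore the same as rank-preserving extensions $N \subset M$ of simple matroids that satisfy
\begin{equation} \label{eq:meets}
\cl_M F \cap \cl_M F' = \cl_M (F \cap F') \quad \mbox{for all } F,F' \in \mathcal{F}(N).
\end{equation}
A class of lattices has the \textit{amalgamation property} if any two embeddings $L_0 \to L_1$, $L_0 \to L_2$ in the class can be completed to a commutative square of embeddings in the class.

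\subsection{Tropical geometry} \label{subsect:trop} Here the matroids are finite and simple. We denote by $B(M) \subset \rr^E$ the affine Bergman fan of $M$, which has dimension $\rk M$. Every subcycle of $B(M)$ of this dimension is an integer multiple of $B(M)$ (\cite{FR}, Section 2). The rational function $\alpha_M(x) = -\min_e x_e$ vanishes on the characteristic vectors of proper flats and equals $-1$ on that of $E$. Its Weil divisor $\alpha_M \cdot B(M)$ is the Bergman fan of the truncation of $M$.

A \textit{tropical correspondence} $\Gamma \colon B(M_1) \vdash B(M_2)$ is a subcycle of $B(M_1) \times B(M_2)$. Correspondences are composed by pulling back to the triple product, intersecting as in \cite{FR}, and pushing forward. This composition is associative, with the diagonals as units (\cite{Mineev}, Section 5.1). Viewing a cycle $C$ in $B(M_2)$ as a correspondence to a point, we get the cycle
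$$\Gamma^* C = C \circ \Gamma = (\pr_1)_* \bigl( \Gamma \cdot (B(M_1) \times C) \bigr)$$
in $B(M_1)$, and $(\Gamma' \circ \Gamma)^* = \Gamma^* \Gamma'^*$.

\begin{definition}[\cite{Mineev}]
A \textit{weak lattice map} is an order-preserving map $f \colon \mathcal{F}(M_1) \to \mathcal{F}(M_2)$ that does not increase ranks and sends non-empty flats to non-empty flats. It is \textit{covering} if, whenever $F$ covers $F'$, the flat $f(F)$ covers or equals $f(F')$.
\end{definition}

Each weak lattice map has a \textit{graph correspondence} $\Gamma_f \colon B(M_1) \vdash B(M_2)$. It has dimension $\rk M_2$, so $\Gamma_f^*$ preserves the dimensions of cycles. Beyond this we need only the following properties.

\begin{theorem}[\cite{Mineev}, Theorems 5.12, 5.13 and Example 5.7] \label{th:mineev}
Let $f \colon \mathcal{F}(M_1) \to \mathcal{F}(M_2)$ and $g \colon \mathcal{F}(M_2) \to \mathcal{F}(M_3)$ be covering maps. Then:
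\begin{enumerate}
\item $\Gamma_{g \circ f} = \Gamma_g \circ \Gamma_f$;
\item modulo the lineality space, each maximal cone of $\Gamma_f$ is generated by the characteristic vectors of a chain of pairs of flats $(X_i,Y_i)$, $0 < i < \rk M_2$, with $\rk Y_i = i$ and $f(X_i) \subset Y_i$;
\item if $M_1$ is a restriction of $M_2$ and $f = \cl_{M_2}$, then $\Gamma_f$ is the graph of the coordinate projection $B(M_2) \to B(M_1)$.
\end{enumerate}
\end{theorem}

\section{Proper amalgams} \label{sect:proper}

In this section $M_1, M_2$ are extensions of $N$ of arbitrary finite ranks. We abbreviate $\rk_{M_i}$ and $\cl_{M_i}$ to $\rk_i$ and $\cl_i$. For $X \subset E_1 \cup E_2$ put $X_i = X \cap E_i$, and define a function on $\mathcal{F}(N)$ by
$$\theta_X(F) = \rk_1 (X_1 \cup F) + \rk_2 (X_2 \cup F) - \rk_N F.$$
Its minimum $\xi(X)$ is the classical candidate for the rank of $X$ in the amalgam (compare \cite{Oxley}, Section 11.4). A flat on which the minimum is attained is called a \textit{minimizer}.

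\begin{lemma} \label{lemma:criterion}
The proper amalgam $M$ exists if and only if every $\theta_X$ has a greatest minimizer $F_X$. In this case $\rk_M = \xi$ and $F_X = \cl_M X \cap T$. Moreover, $a \in \cl_M X$ if and only if
\begin{equation} \label{eq:closure}
a \in \cl_i (X_i \cup F_X) \quad \mbox{for each $i$ such that } a \in E_i.
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $M$ exists, and let $Y = \cl_M X$. Submodularity gives $\theta_X(F) \geqslant \rk_M (X \cup F) \geqslant \rk_M X$ for every $F$, while $\theta_X(Y \cap T) \leqslant \eta(Y) = \rk_M X$. Hence $\xi(X) = \rk_M X$, and $Y \cap T$ is a minimizer that contains all the others.

Conversely, suppose that all $F_X$ exist. We have $\xi(\varnothing) = 0$ and $\theta_{X+a} \geqslant \theta_X$. If $a \notin T$, then $\theta_{X+a} \leqslant \theta_X + 1$. If $a \in T$ and $G = \cl_N(F + a)$, then $\theta_{X+a}(G) = \theta_X(G) \leqslant \theta_X(F) + 1$. In both cases $\xi(X) \leqslant \xi(X+a) \leqslant \xi(X) + 1$.

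The equality $\xi(X+a) = \xi(X)$ means that $\theta_{X+a}(F) = \theta_X(F)$ for some minimizer $F$ of $\theta_X$, that is, $a \in \cl_i(X_i \cup F)$ whenever $a \in E_i$. This condition persists when $F$ grows, so it is equivalent to \eqref{eq:closure}. If $a$ and $b$ both satisfy \eqref{eq:closure}, then $\theta_{X+a+b}(F_X) = \theta_X(F_X)$, and so $\xi(X+a+b) = \xi(X)$. These are the local rank axioms. Also, $\theta_X = \theta_{X'}$ for any finite $X' \subset X$ that contains bases of $X_1$ and $X_2$. Thus $\xi$ is the rank function of a matroid $M$ whose closure is described by \eqref{eq:closure}.

If $X \subset E_1$, then $X_2 \subset T$, so $\theta_X(F) \geqslant \rk_1 X$, with equality at $F = \cl_N X_2$. By symmetry, $M$ is an amalgam. Finally, let $Y$ be a flat of $M$. By \eqref{eq:closure} we have $F_Y \subset Y \cap T$, whence
$$\xi(Y) = \rk_1 Y_1 + \rk_2 Y_2 - \rk_N F_Y \geqslant \eta(Y) = \theta_Y (Y \cap T) \geqslant \xi(Y).$$
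So $M$ is proper.
\end{proof}

The next notion covers the settings of both \cite{HP} and \cite{HW}.

\begin{definition}
Let $M$ be an extension of the matroid $N$ on $T$. For a subset $Z$ of the groundset of $M$ and $F \in \mathcal{F}(N)$, put $\delta_Z(F) = \rk_M (Z \cup F) - \rk_N F$, and let
$$\mathcal{M}_Z = \{ F \in \mathcal{F}(N) \colon \delta_Z(F) = \delta_Z(T) \}.$$
We call the extension \textit{anchored} if every $\mathcal{M}_Z$ has a least element.
\end{definition}

\begin{lemma} \label{lemma:anchored}
Every $\mathcal{M}_Z$ is a modular cut, so all extensions of an OTE matroid are anchored. A rank-preserving extension is anchored if and only if it satisfies \eqref{eq:meets}.
\end{lemma}

\begin{proof}
By submodularity in $M$, the function $\delta_Z$ is non-increasing, and for a modular pair of flats of $N$ it satisfies
$$\delta_Z(F) + \delta_Z(F') \geqslant \delta_Z(F \vee F') + \delta_Z(F \cap F').$$
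Hence the flats on which it is smallest form a modular cut. If $\rk M = \rk N$, then $\mathcal{M}_Z = \{F \colon Z \subset \cl_M F\}$. All these sets are closed under intersections exactly when \eqref{eq:meets} holds.
\end{proof}

\begin{theorem} \label{th:four}
Any two anchored extensions of a matroid of rank at most $4$ have a proper amalgam.
\end{theorem}

\begin{proof}
Fix $X$, and let $\sigma_i(F) = \delta_{X_i}(F) - \delta_{X_i}(T) \geqslant 0$, computed in $M_i$. Then
$$\theta_X(F) = \rk F + \sigma_1(F) + \sigma_2(F) + c$$
for a constant $c$. As the extensions are anchored, there are flats $P_1, P_2$ of $N$ such that $\sigma_i(F) = 0$ if and only if $F \supset P_i$.

Suppose that $\theta_X$ has no greatest minimizer. Then it has two distinct maximal minimizers $F$ and $F'$, and neither $F \vee F'$ nor $T$ is a minimizer. In particular,
\begin{equation} \label{eq:violation}
\theta_X(F) + \theta_X(F') < \theta_X(F \vee F') + \theta_X(F \cap F').
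\end{equation}
The first two terms in the definition of $\theta_X$ are submodular, so the pair $F,F'$ is not modular. Both flats therefore have rank at least $2$ and corank at most $2$. The inequality $\theta_X(F) < \theta_X(T)$ reads
\begin{equation} \label{eq:corank}
\sigma_1(F) + \sigma_2(F) < \rk N - \rk F \leqslant 2,
\end{equation}
and the same holds for $F'$. So each of $F, F'$ contains $P_1$ or $P_2$.

They cannot both contain $P_1$. Indeed, on the flats containing $P_1$ the function $\theta_X$ differs by a constant from the submodular function $G \mapsto \rk_2(X_2 \cup G)$, which would contradict \eqref{eq:violation}. Likewise, they cannot both contain $P_2$. Thus one of them contains only $P_1$ and the other only $P_2$.

By \eqref{eq:corank}, we have $\sigma_1 + \sigma_2 = 1$ on both flats, and both have corank $2$ and rank $2$. Since the pair is not modular, $F \vee F'$ has rank $3$. It contains $P_1$ and $P_2$, so $\theta_X(F \vee F') = 3 + c = \theta_X(F)$, a contradiction. Lemma \ref{lemma:criterion} finishes the proof.
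\end{proof}

For an OTE matroid $N$ this is the theorem of Hochst\"attler and Wilhelmi mentioned in the introduction.

\section{Amalgamation of geometric lattices} \label{sect:lattices}

In rank $5$, gluing can fail even when every new element, taken alone, is in general position with respect to $N$.

\begin{definition}
A rank-preserving extension $M$ of $N$ is \textit{loose} if no new element lies in the closure of a hyperplane of $N$. Equivalently, every proper flat of $N$ is a flat of $M$.
\end{definition}

Loose extensions clearly satisfy \eqref{eq:meets}.

\begin{example} \label{ex:five}
Fix $r \geqslant 5$. Let $z, v_1, \ldots, v_4$ be a basis of $\rr^5$, and let $K$ be the matroid of the eight vectors in
$$X = \{v_1, v_1 + z\}, \quad Y = \{v_2, v_2 + z\}, \quad A = \{v_3, v_3 + z\}, \quad A' = \{v_4, v_4 + z\}.$$
These are four concurrent lines with their common point removed. Let $V$ be the V\'amos matroid on $X$, $Y$ and two further pairs $D$, $D'$. It has rank $4$, and its non-spanning circuits are the unions of two of these four pairs, except for $D \cup D'$. In both $K$ and $V$, the set $X \cup Y$ is a circuit and a flat.

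Let $U$ be the free matroid on $r-3$ elements. Let $M_1$ and $M_2$ be the truncations to rank $r$ of $K \oplus U$ and $V \oplus U$. They are simple, contain $K$ and $V$ respectively, and share the restriction $N = K|_{X \cup Y} \oplus U$ of rank $r$. Before truncation, the new elements are outside the span of $N$. After truncation, each of them therefore still raises the rank of every hyperplane of $N$. So both extensions are loose.
\end{example}

The computation below is the classical reason why the bundle theorem holds in higher dimensions (compare \cite{Wille}, \cite{Kantor}). Here one extension supplies the V\'amos configuration, and the other supplies the extra dimension that rules it out.

\begin{lemma} \label{lemma:noamalgam}
The matroids $M_1, M_2$ of Example \ref{ex:five} have no amalgam.
\end{lemma}

\begin{proof}
Suppose they have one. In it, the flat $S = \cl(X \cup Y \cup D \cup D')$ has rank $4$. It is spanned by each of the sets $X \cup Y \cup D$, $X \cup Y \cup D'$ and $D \cup D'$. Since $K$ has rank $5$, one of $A, A'$ is not contained in $S$. By symmetry assume that $A \not\subset S$.

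The sets $X \cup A$ and $X \cup D$ have rank $3$ and share $X$, so $\rk (X \cup A \cup D) \leqslant 4$. Similarly, $\rk (Y \cup A \cup D) \leqslant 4$. The union of these two sets spans $S \cup A$ and has rank at least $5$. By submodularity,
$$\rk (A \cup D) \leqslant 4 + 4 - 5 = 3.$$
In the same way $\rk(A \cup D') \leqslant 3$. Hence $\rk (A \cup D \cup D') \leqslant 3 + 3 - 2 = 4$, which forces $A \subset S$, a contradiction.
\end{proof}

\begin{theorem} \label{th:lattices}
The class of geometric lattices of rank $r$ has the amalgamation property if and only if $r \leqslant 4$. The same holds for the class of finite geometric lattices of rank $r$.
\end{theorem}

\begin{proof}
Let $r \leqslant 4$, and let $M_1, M_2$ be simple rank-preserving extensions of $N$ that satisfy \eqref{eq:meets}. By Lemma \ref{lemma:anchored} and Theorem \ref{th:four} they have a proper amalgam $M$. It is spanned by $T$, so it has rank $r$, and it is finite if $M_1$ and $M_2$ are.

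Let $Z$ be a flat of $M_1$. Then $\cl_M Z \cap E_1 = Z$, so $F_Z = Z \cap T$ in Lemma \ref{lemma:criterion}, and \eqref{eq:closure} gives
$$\cl_M Z = Z \sqcup \bigl( \cl_2 (Z \cap T) \setminus T \bigr).$$
Since $M_2$ satisfies \eqref{eq:meets}, the right-hand side preserves intersections. Thus $\mathcal{F}(M_1) \to \mathcal{F}(M)$ is an embedding, and by symmetry so is $\mathcal{F}(M_2) \to \mathcal{F}(M)$. They agree on $\mathcal{F}(N)$.

For $r \geqslant 5$, Example \ref{ex:five} provides embeddings $\mathcal{F}(N) \to \mathcal{F}(M_i)$ of finite lattices. Suppose they could be completed to a square with fourth vertex a geometric lattice $L$ of rank $r$. Assign to a subset of $E_1 \cup E_2$ the rank of the join of the corresponding atoms of $L$. This defines an amalgam of $M_1$ and $M_2$, possibly with parallel elements, contrary to Lemma \ref{lemma:noamalgam}.
\end{proof}

Call a geometric lattice of rank $r$ \textit{universal homogeneous} if every finite geometric lattice of rank $r$ embeds in it, and any two embeddings of the same such lattice differ by an automorphism.

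\begin{corollary} \label{cor:fraisse}
There is a countable universal homogeneous geometric lattice of rank $4$. There is no universal homogeneous geometric lattice of rank $r \geqslant 5$.
\end{corollary}

\begin{proof}
The closures of the subsets of a basis form a Boolean sublattice of rank $4$ in any geometric lattice of rank $4$. Amalgamating along it shows that any two finite geometric lattices of rank $4$ embed in a third. There are countably many of them up to isomorphism, so Fra\"iss\'e's construction (\cite{Hodges}, Section 7.1) yields a chain whose union is as required. Conversely, a universal homogeneous lattice of rank $r$ completes every pair of embeddings of finite geometric lattices of rank $r$ to a square. We have just seen that this is impossible for $r \geqslant 5$.
\end{proof}

\begin{remark}
For finite loopless matroids, the tropical fibre product $B(M_1) \times_{B(N)} B(M_2)$ has positive weights if and only if the proper amalgam exists (\cite{Mineev}, Theorem 4.1). So the fibre products of anchored extensions are all positive when $\dim B(N) \leqslant 4$, while in each higher dimension negative weights occur even for loose extensions.
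\end{remark}

\section{Sticky matroids} \label{sect:sticky}

The matroid $N$ of Example \ref{ex:five} is not OTE, since one can add the point $z$ to it. Every finite matroid has an OTE extension (\cite{HW}), but the known construction adds intersection points wherever it can, and $z$ is incompatible with $M_2$. We show that an OTE extension can instead be reached by adding points to hyperplanes only. Loose extensions survive this process.

\begin{definition}
Let $N$ be a finite matroid of rank $r \geqslant 3$, and let $\mathcal{H}$ be a set of its hyperplanes whose pairwise intersections have corank at least $3$. No two of them form a modular pair, so $\mathcal{H}$ together with the groundset is a modular cut. We call the corresponding one-element extension the \textit{step along} $\mathcal{H}$.
\end{definition}

The step along $\varnothing$ adds a free element. Steps along two hyperplanes are a standard tool (\cite{Kantor}, \cite{Bonin}, \cite{HW}), but we will also need larger families. Two properties will be used repeatedly.
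\begin{itemize}
\item After a step along $\mathcal{H}$ that adds $s$, a proper flat $G$ remains a flat unless $G \in \mathcal{H}$, in which case its closure is $G + s$.
\item If $s$ is added freely and $G$ is a flat of corank at least $2$, then $G + s$ is a flat.
\end{itemize}
Steps preserve the rank and simplicity.

\begin{lemma} \label{lemma:transport}
Let $M$ be a finite loose extension of $N$, and let $N'$ be obtained from $N$ by a step that adds $s$. Then $M$ has an extension $M'$ by $s$ that is a loose extension of $N'$.
\end{lemma}

\begin{proof}
Let the step be along $\mathcal{H}$. Since $M$ is loose, the members of $\mathcal{H}$ are also hyperplanes of $M$. Let $M'$ be the step along $\mathcal{H}$ in $M$. It restricts to $N'$.

Let $e$ be an element of $M$ outside $N$, and let $H$ be a hyperplane of $N'$. If $H$ has a basis in $N$, it does not span $e$. Otherwise it has a basis $G + s$, where $G$ lies in $N$ and has corank $2$. Suppose that $e \in \cl_{M'}(G+s)$. Since $e \notin \cl_{M'} G$, the exchange property gives $s \in \cl_{M'}(G + e)$. Then the hyperplane $\cl_M(G+e)$ belongs to $\mathcal{H}$, although no member of $\mathcal{H}$ contains $e$. So $M'$ is loose over $N'$.
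\end{proof}

The idea of the next lemma is to force a common point of two flats onto all the facets of a simplex.

\begin{lemma} \label{lemma:simplex}
Let $F, F'$ be flats of a finite matroid $N$ of rank $r \geqslant 3$. Then finitely many steps lead from $N$ to a matroid $N'$ in which every modular cut containing $\cl_{N'} F$ and $\cl_{N'} F'$ contains their intersection.
\end{lemma}

\begin{proof}
If the pair is modular, take $N' = N$. Otherwise neither flat contains the other, and $I = F \cap F'$ has corank $c \geqslant 3$.

Suppose that two hyperplanes intersect in $I$. We can perform $c-2$ successive steps along the pair of their current closures, because each step lowers the corank of the intersection by one. The two closures then form a modular pair with intersection $I \cup S$ of corank $2$, where $S$ is the set of added elements. We call this \textit{completing} the pair. If $F$ and $F'$ are both hyperplanes, completing them proves the lemma.

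Assume now that $F'$ has corank at least $2$. It then remains a flat after any sequence of steps, and it meets the closure of $F$ in $I$. For $j = 1, \ldots, c$ do the following.
\begin{enumerate}
\item Add free elements, as few as possible, to enlarge the current closure of $F$ to a hyperplane $H_j$. Add further free elements to enlarge $F'$ to a hyperplane $H'_j$. Then $H_j \cap H'_j = I$.
\item Complete the pair $H_j, H'_j$, obtaining the intersection $I \cup S_j$.
\item Add a free element $g_j$, and let $G_j$ be the hyperplane $(I \cup S_j) + g_j$.
\end{enumerate}
The set $G_j$ meets the groundset of $N$ in $I$, so it contains neither $F$ nor $F'$. Hence no step of a later round is along $G_j$, and it remains a flat. After the last round we have hyperplanes $G_1, \ldots, G_c$, any two of which intersect in $I$.

Next, for $i = 1, \ldots, c$, add an element $s_i$ by the step along the current closures of all $G_j$ with $j \neq i$. Just before this step, the closure of $G_j$ is $G_j \cup \{s_l \colon l < i, \; l \neq j\}$. For distinct $j,k \neq i$, the closures of $G_j$ and $G_k$ therefore intersect in the union of $I$ and at most $c-3$ elements $s_l$. This intersection has corank at least $3$, so the step is allowed. Let $N'$ be the resulting matroid.

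Put $W = \{s_1, \ldots, s_c\}$. The closure of $G_j$ in $N'$ contains $I \cup (W \setminus \{s_j\})$ and does not contain $s_j$. So $W$ is independent in $N'/I$, and $I \cup (W \setminus \{s_j\})$ spans $G_j$.

Consider a modular cut of $N'$ containing the closures of $F$ and $F'$, and the corresponding extension by an element $z$. Both $H_j$ and $H'_j$ span $z$. By \eqref{eq:modpair}, so does $I \cup S_j$. Hence so do $G_j$ and $I \cup (W \setminus \{s_j\})$, for every $j$. Any two sets of the form $I \cup W'$ with $W' \subset W$ are a modular pair. Applying \eqref{eq:modpair} repeatedly, we get $z \in \cl I$, as required.
\end{proof}

\begin{theorem} \label{th:closure}
Every finite matroid $N$ of rank $r \geqslant 3$ has an OTE extension $N_\infty$ of rank $r$ that is the union of a sequence of steps.
\end{theorem}

\begin{proof}
Put $N_0 = N$. To get $N_{k+1}$ from $N_k$, add a free element, and then apply Lemma \ref{lemma:simplex} in turn to the current closures of each pair of flats of $N_k$. Let $N_\infty$ be the union.

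Let $\mathcal{M}$ be a modular cut of $N_\infty$, and let $G, G' \in \mathcal{M}$. These flats have finite bases, so they are spanned by flats $F, F'$ of some $N_k$. Let $N'$ be the matroid produced when this pair is treated. By \eqref{eq:modpair}, the flats of $N'$ whose closures in $N_\infty$ belong to $\mathcal{M}$ form a modular cut of $N'$. By Lemma \ref{lemma:simplex} this cut contains $\cl_{N'} F \cap \cl_{N'} F'$, which is a subset of $G \cap G'$. Thus $G \cap G' \in \mathcal{M}$, and $\mathcal{M}$ is principal.
\end{proof}

\begin{theorem} \label{th:ote}
For every $r \geqslant 5$ there is a countable simple connected OTE matroid of rank $r$ with two loose extensions, by four elements each, that have no amalgam. Consequently, all OTE matroids of rank $r$ are sticky if and only if $r \leqslant 4$.
\end{theorem}

\begin{proof}
Take $N, M_1, M_2$ from Example \ref{ex:five}, and let $N_\infty$ be the matroid constructed in Theorem \ref{th:closure}. It is countable, simple and OTE. It is connected because every free extension of a loopless matroid is connected, and any two of its elements lie in such an extension.

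By Lemma \ref{lemma:transport}, each step of the construction can be repeated in $M_1$ and in $M_2$. The unions are loose extensions of $N_\infty$ by $A \cup A'$ and by $D \cup D'$, and they contain $M_1$ and $M_2$ as restrictions. An amalgam of them would restrict to an amalgam of $M_1$ and $M_2$, which does not exist by Lemma \ref{lemma:noamalgam}. The case $r \leqslant 4$ is Lemma \ref{lemma:anchored} together with Theorem \ref{th:four}.
\end{proof}

\begin{remark}
Every circuit of $N_\infty$ that is not contained in $N$ has at least $r$ elements, as one sees by looking at the element added last. So being OTE places no restriction on the smaller circuits. Stickiness does depend on them: the obstruction above sits on the four-element circuit $X \cup Y$.
\end{remark}

The conjecture of \cite{HW} would have given a positive answer to the following question, which we leave open.

\begin{question}
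Does every finite matroid of rank $r \geqslant 5$ have a sticky extension of rank $r$, possibly infinite?
\end{question}

\section{Tropical graph correspondences} \label{sect:corr}

We return to the setting of Section \ref{subsect:trop}. We will exhibit a weak lattice map that has a covering section and also identifies two covering maps, and show that no correspondence can do both. The two covering maps will be told apart with the help of truncation.

\begin{lemma} \label{lemma:truncation}
Let $k \colon \mathcal{F}(K) \to \mathcal{F}(M)$ be a covering map that sends the groundset of $K$ to the groundset of $M$. Then
$$\alpha_K \cdot \Gamma_k^* B(M) = \Gamma_k^* (\alpha_M \cdot B(M)).$$
\end{lemma}

\begin{proof}
By the projection formula, the left-hand side is $(\pr_1)_*(\pr_1^* \alpha_K \cdot \Gamma_k)$. Since the intersection product is compatible with Weil divisors (\cite{FR}, Theorem 4.5), the right-hand side is $(\pr_1)_*(\pr_2^* \alpha_M \cdot \Gamma_k)$. For each pair $(X_i,Y_i)$ in Theorem \ref{th:mineev} (2), the flat $Y_i$ is proper and contains $k(X_i)$, so $X_i$ is proper too. Hence $\pr_1^* \alpha_K$ and $\pr_2^* \alpha_M$ both vanish on the corresponding ray. They also agree on the lineality space and are linear on each cone, so they agree on $\Gamma_k$.
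\end{proof}

\begin{theorem} \label{th:nofunctor}
There is no functor $\Phi$ from finite simple matroids with weak lattice maps to Bergman fans with tropical correspondences such that $\Phi(M) = B(M)$ for all $M$ and $\Phi(f) = \Gamma_f$ for all covering maps $f$.
\end{theorem}

\begin{proof}
Suppose that $\Phi$ exists. Let $M$ be the uniform matroid of rank $3$ on $\{1,2,3,4\}$, and let $N$ be its restriction to $\{1,2,3\}$. Let $f \colon \mathcal{F}(N) \to \mathcal{F}(M)$ be the closure map, which is covering. Let $g \colon \mathcal{F}(M) \to \mathcal{F}(N)$ be the weak lattice map that replaces $4$ by $3$ in each flat. Then $g \circ f = \id$, so the cycle $C = \Phi(g)^* B(N)$ satisfies $\Gamma_f^* C = B(N)$. As $\Gamma_f^*$ preserves dimensions, $C$ is a non-zero three-dimensional cycle in $B(M)$. Thus $C = m \cdot B(M)$ with $m \neq 0$.

Let $K$ be the free matroid on $\{x,y,u,v\}$. Define covering maps $k_1, k_2 \colon \mathcal{F}(K) \to \mathcal{F}(M)$ by sending $\varnothing$ to $\varnothing$, the groundset to the groundset, and the other flats as follows:
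$$\begin{array}{c|cccc}
 & \{x\} & \mbox{other singletons} & \mbox{pairs} & \mbox{triples} \\ \hline
k_1 & \{3\} & \{4\} & \{3,4\} & \{3,4\} \\
k_2 & \{3\} & \{3\} & \{3\} & \{3,4\}
\end{array}$$
Both $g \circ k_1$ and $g \circ k_2$ send every non-empty proper flat to $\{3\}$, so they are equal. Functoriality gives $\Gamma_{k_1}^* C = \Gamma_{k_2}^* C$. Dividing by $m$ and applying Lemma \ref{lemma:truncation}, we obtain $\Gamma_{k_1}^* L = \Gamma_{k_2}^* L$ for the two-dimensional cycle $L = \alpha_M \cdot B(M)$. Let $\iota$ be the inclusion of the lattice of flats of $K|_{\{x,y\}}$ into $\mathcal{F}(K)$. By Theorem \ref{th:mineev} (1),
\begin{equation} \label{eq:final}
\Gamma_{k_1 \circ \iota}^* L = \Gamma_{k_2 \circ \iota}^* L.
\end{equation}

After renaming $x,y$ as $3,4$, the map $k_1 \circ \iota$ is the closure map of the restriction $M|_{\{3,4\}}$. By Theorem \ref{th:mineev} (3), the left-hand side of \eqref{eq:final} is the push-forward of $L$ to $\rr^{\{3,4\}}$. The cycle $L$ is the Bergman fan of the uniform matroid of rank $2$ on $\{1,2,3,4\}$, so this push-forward is the whole plane with weight $1$.

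The map $k_2 \circ \iota$, on the other hand, is a composition of two covering maps through the one-element matroid. The Bergman fan of that matroid is a line and carries no non-zero two-dimensional cycle. So the right-hand side of \eqref{eq:final} is zero, a contradiction.
\end{proof}

\end{document}
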